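# Twisted S-duality from the cross product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavendran and Yoo proved that dimensional reduction followed by T-duality is an $\mathrm{SL}_2(\mathbb Z)$-equivariant map of DG Lie algebras from twisted eleven-dimensional supergravity on a torus to twisted type IIB supergravity. We give a short, self-contained proof. The odd part of the IIB bracket is a cross product of gradients, and for functions of two variables this cross product is the Poisson bracket. The proof works for $\mathrm{SL}_2(\mathbb C)$ and also determines the kernel and image of the map.

## 1. Introduction

The twisted supergravity theories considered here originate in the work of Costello–Li [CL] and Costello [C]. The main theorem of Raghavendran and Yoo is the following.

> **[RY1, Theorem 4.9].** Let $X$ be a Calabi–Yau surface. The composite of circle reduction and T-duality, from twisted eleven-dimensional supergravity on $\mathbb R^5\times T^2\times X$ to twisted type IIB supergravity on $\mathbb R^4\times\mathbb C^\times\times X$, induces an $\mathrm{SL}_2(\mathbb Z)$-equivariant map of DG Lie algebras. In the source one takes cohomology along $T^2$. In the target one takes cohomology along $\mathbb C^\times$ and then with respect to the divergence along $X$.

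**Previous work.** The only proof I know is the one in [RY1]. It has four stages.

1. The action on the IIB side is constructed by checking the relations of $\mathrm{SL}_2(\mathbb Z)$, and then checking case by case that each generator preserves the bracket (Theorem 2.20).
2. Reduction to type IIA is shown to be an equivalence by comparing action functionals (Lemma 4.3 and Corollary 4.4).
3. T-duality is shown, case by case, to preserve the bracket (Definition/Proposition 4.8).
4. Equivariance is checked for two generators on four kinds of fields.

The symmetry in stage 1 is known in other forms. Costello and Gaiotto [CG, §3.2] arrange the two scalar fields of Kodaira–Spencer theory into an $\mathrm{SL}_2(\mathbb C)$ doublet. Kac [K] found an $\mathfrak{sl}_2$ of outer derivations of $\mathrm{SHO}(3|3)$, which [RY2] compares with twisted S-duality on $\mathbb C^3$. A bracket of the same shape as our formula (5) occurs in the superalgebra $E(3|6)$ [CK]. I take the idea of the doublet from these works. These results concern the IIB side and do not replace stages 2–4.

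**What is new.** We replace all four stages by one evaluation of the IIB bracket, followed by the identity
$$\nabla f\times\nabla g=\{f,g\}\,\frac{\partial}{\partial x_3}\qquad\text{for $f,g$ independent of $x_3$.}$$
The group then acts on both sides through the same two-dimensional space, on which the map is the identity. The proof uses no presentation of $\mathrm{SL}_2(\mathbb Z)$, no action functional, and no bracket on the intermediate IIA theory. We take only definitions from [RY1]. We also determine the kernel and image of the map.

Section 2 gives the definitions and Section 3 the proof. Section 4 matches our statement with the wording of [RY1], including one sign that must be corrected in a formula displayed there.

## 2. Definitions and statement

### Conventions

As in [RY1], spaces of fields are $\mathbb Z/2$-graded sheaves. Fix a smooth manifold $M$. Fields on a complex manifold have coefficients in smooth forms along $M$ and $(0,\bullet)$-forms along the complex manifold.

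In a chart, let $x_i$ be the holomorphic coordinates and put $\partial_i=\partial/\partial x_i$. Let $y_a$ run over the $\bar x_i$ and the coordinates of $M$. The differential is
$$D=d_M+\bar\partial=\sum_a dy_a\,\frac{\partial}{\partial y_a}.$$

Let $G$ be the exterior algebra over $\mathbb C$ on the $dy_a$. Each space of fields below is locally the tensor product of $G$ with its part of form degree zero. We specify maps in form degree zero and extend them $G$-linearly, using the Koszul sign rule. These extensions do not depend on the chart, since the maps involve only the derivatives $\partial_i$.

### Type IIB

Let $Y$ be a complex threefold with a holomorphic volume form, and let $\Theta$ be the inverse trivector. Let $\mathrm{PV}^k$ denote the $k$-vector fields with the coefficients above. Write $\eta_i$ for $\partial_i$ regarded as an odd generator of $\mathrm{PV}$. In coordinates with $\Theta=\eta_1\eta_2\eta_3$, the divergence and the Schouten bracket are
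$$\Delta=\sum_i\partial_i\frac{\partial}{\partial\eta_i},\qquad [a,b]_{\rm SN}=(-1)^{|a|-1}\big(\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\,\Delta b\big).\tag{1}$$
Here $|a|$ is polyvector degree plus form degree. As an element of the Lie superalgebra, $a$ has parity $|a|-1$.

The IIB algebra of [RY1, §2.3.2] is
$$\mathcal B(Y)=\mathrm{PV}^0\ \oplus\ (\mathrm{PV}^1\cap\ker\Delta)\ \oplus\ s\,\mathrm{PV}^3 .$$
The odd symbol $s$ records the parity shift of the last summand, and anticommutes with $D$ and the $dy_a$. The bracket is the Schouten bracket on the first two summands, and it vanishes on two elements of the third. For $\alpha\in\mathrm{PV}^0$, $\mu\in\mathrm{PV}^1\cap\ker\Delta$ and $\gamma\in\mathrm{PV}^3$, the remaining brackets are
$$\begin{aligned}
[s\gamma,\alpha]&=\Delta[\gamma,\alpha]_{\rm SN},&\qquad [\alpha,s\gamma]&=(-1)^{|\alpha|-1}\Delta[\alpha,\gamma]_{\rm SN},\\
[s\gamma,\mu]&=s[\gamma,\mu]_{\rm SN},& [\mu,s\gamma]&=(-1)^{|\mu|-1}s[\mu,\gamma]_{\rm SN}.
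\end{aligned}\tag{2}$$

Twisted S-duality is generated by two operators $S,T$. They fix vector fields, and on the other summands they are
$$S(f)=s(f\Theta),\quad S\big(s(f\Theta)\big)=-f,\qquad T(f)=f,\quad T\big(s(f\Theta)\big)=s(f\Theta)+f.\tag{3}$$

### Eleven dimensions

Let $X$ be a holomorphic symplectic surface with Poisson bivector $\Pi$. In Darboux coordinates,
$$\Pi=\eta_1\eta_2,\qquad \{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g .$$
The Hamiltonian vector field of $f$ is $H_f=\{f,-\}=\Delta(f\Pi)$.

Let $V=H^1(T^2;\mathbb C)$, an odd space with basis $e_1,e_2$. These are called $\varepsilon_M,\varepsilon$ in [RY1]. Define a skew form on $V$ by $uv=\langle u,v\rangle\,e_1e_2$ in $\Lambda V=H^\bullet(T^2;\mathbb C)$. After taking cohomology along $T^2$, the eleven-dimensional theory is the DG Lie algebra
$$\mathcal L(X)=\Omega^\bullet(M)\otimes\Omega^{0,\bullet}(X)\otimes\Lambda V.$$
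Its bracket is $G$-bilinear, with $[fa,gb]=\{f,g\}\,ab$ for functions $f,g$ and $a,b\in\Lambda V$. The group $\mathrm{SL}(V)=\mathrm{SL}_2(\mathbb C)$ acts through $\Lambda V$, extending the action of the mapping class group.

### The map

Take $Y=X\times\mathbb C^\times$, with coordinate $z$ on $\mathbb C^\times$. Put $\theta=z\partial_z$ and $\Theta=\Pi\theta$. In the local coordinate $x_3=\log z$ we have $\theta=\eta_3$.

Reduction and T-duality are the linear maps
$$\mathcal L(X)\xrightarrow{\ \mathrm{red}\ }\big(\mathrm{PV}^0(X)\oplus s\,\mathrm{PV}^2(X)\big)[e_2]\xrightarrow{\ \tau\ }\mathcal B(X\times\mathbb C^\times)$$
defined as follows [RY1, §§4.1–4.2].

- The map $\mathrm{red}$ sends $f\mapsto s(f\Pi)$ and $fe_1\mapsto f$, and commutes with right multiplication by $e_2$.
- For a function $f$ and a bivector $\beta$, the map $\tau$ sends
$$f\mapsto f,\qquad s\beta\mapsto\Delta\beta,\qquad fe_2\mapsto f\theta,\qquad (s\beta)e_2\mapsto s(\beta\theta).$$

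Set $\Phi=\tau\circ\mathrm{red}$. Call a field on $X\times\mathbb C^\times$ a *zero mode* if it contains no $d\bar z$ and its coefficients in the frame $\eta_1,\eta_2,\theta$ are constant along $\mathbb C^\times$.

**Theorem.**

(a) *For every complex threefold $Y$ with a holomorphic volume form, $\mathcal B(Y)$ is a DG Lie algebra on which $\mathrm{SL}_2(\mathbb C)$ acts by automorphisms. The operators $S$ and $T$ are the actions of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.*

(b) *For every holomorphic symplectic surface $X$, the map $\Phi:\mathcal L(X)\to\mathcal B(X\times\mathbb C^\times)$ is an $\mathrm{SL}_2(\mathbb C)$-equivariant map of DG Lie algebras.*

(c) *As a map of sheaves on $M\times X$, $\Phi$ has image exactly the zero modes. Its kernel is central and is a resolution of the constant sheaf $\mathbb C$.*

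Parts (a) and (b) contain Theorems 2.20 and 4.9 of [RY1]. By part (c), twisted S-duality is the only action on the zero modes for which $\Phi$ is equivariant.

## 3. Proof

### Part (a): the bracket is a cross product

The Schouten bracket is graded skew-symmetric and $G$-bilinear. The bracket (2) inherits both properties, because $s$ and $\Delta$ are both odd and anticommute with the $dy_a$. It therefore suffices to compute in form degree zero.

Identify $e_1$ with $1\in\mathrm{PV}^0$ and $e_2$ with $s\Theta$. In form degree zero, the even part of $\mathcal B(Y)$ consists of the divergence-free $(1,0)$-vector fields, and the odd part is $C^\infty\otimes V$. We claim that two vector fields bracket by their commutator, and that for $u,v\in V$,
$$[\mu,fu]=\mu(f)\,u,\tag{4}$$
$$[fu,gv]=\langle u,v\rangle\,\nabla f\times\nabla g,\qquad\text{where}\quad \nabla f\times\nabla g=\sum_{i,j,k}\epsilon_{ijk}\,\partial_if\,\partial_jg\,\eta_k.\tag{5}$$

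The Schouten bracket with $\mu$ is the Lie derivative in the holomorphic variables. It kills $\Theta$ because $\mu$ is divergence-free. This gives the commutator and (4).

Both sides of (5) are symmetric under $fu\leftrightarrow gv$, and both vanish when $u=v=e_1$ or $u=v=e_2$. So only one case needs computing. By (1), $[f,g\Theta]_{\rm SN}=-g\sum_i\partial_if\,\partial_{\eta_i}\Theta$. Since $\partial_{\eta_j}\partial_{\eta_i}\Theta=\sum_k\epsilon_{ijk}\eta_k$, formula (2) gives
$$[fe_1,ge_2]=-\Delta[f,g\Theta]_{\rm SN}=\sum_{i,j,k}\epsilon_{ijk}\,\partial_j(g\,\partial_if)\,\eta_k=\nabla f\times\nabla g .$$
This proves the claim.

Let $\mathrm{SL}(V)$ act on the factor $V$ and fix vector fields. This action commutes with $D$. It preserves the bracket because it preserves $\langle\ ,\ \rangle$. The two matrices in (a) act by (3).

The DG Lie axioms are part of the set-up of [RY1], but they also follow quickly from (4) and (5). Each $\partial/\partial y_a$ is a derivation of these constant-coefficient brackets, so $D$ is a derivation. For the Jacobi identity, put $J(f,g,h)=(\nabla f\times\nabla g)(h)=\det(\nabla f,\nabla g,\nabla h)$.

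- With at most one odd entry, the identity says that vector fields form a Lie algebra acting on functions.
- With two odd entries, it says that $\mu$ is a derivation of $J$. This holds because $\nabla(\mu f)=\mu(\nabla f)+A\nabla f$, where the matrix $A=(\partial_i\mu^j)$ has trace zero.
- With three odd entries, it reads $J(f,g,h)\big(\langle u,v\rangle w+\langle v,w\rangle u+\langle w,u\rangle v\big)=0$. This holds because the second factor is alternating and $\dim V=2$.

### Part (b): the cross product restricts to the Poisson bracket

Write an element of $\mathcal L(X)$ of form degree zero as $F=f+\varphi+h\,e_1e_2$, with $\varphi\in C^\infty\otimes V$. Composing $\mathrm{red}$ and $\tau$ gives
$$\boxed{\ \Phi(f+\varphi+h\,e_1e_2)=H_f+\varphi+h\,\theta.\ }\tag{6}$$

On both sides of (6), $\mathrm{SL}(V)$ acts on $\varphi$ and fixes the other two terms. So $\Phi$ is equivariant. It commutes with $D$ because it is $G$-linear with constant coefficients and its values do not depend on $\bar x_3$.

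For the bracket, define a function $c$ by $[\varphi,\varphi']=c\,e_1e_2$ in $\mathcal L(X)$. For $\varphi=gu$ and $\varphi'=g'v$, we have $c=\langle u,v\rangle\{g,g'\}$. All functions here are independent of $x_3$, so
$$\nabla g\times\nabla g'=\{g,g'\}\,\theta .$$
By (5), the bracket of $\varphi$ and $\varphi'$ in $\mathcal B(X\times\mathbb C^\times)$ is therefore $c\,\theta$. Since $\theta$ kills every coefficient,
$$\begin{aligned}
[\Phi F,\Phi F']&=H_{\{f,f'\}}+\big(\{f,\varphi'\}-\{f',\varphi\}\big)+\big(\{f,h'\}-\{f',h\}+c\big)\,\theta\\
&=\Phi[F,F'].
\end{aligned}$$
By $G$-bilinearity this holds in all form degrees, which proves (b).

### Part (c): kernel and image

A zero-mode vector field $p\eta_1+q\eta_2+h\theta$ is divergence-free exactly when $q\,dx_1-p\,dx_2$ is $\partial$-closed. By the Dolbeault lemma for $\partial$, this form is then locally $\partial f$, which means $p\eta_1+q\eta_2=H_f$. So (6) is locally onto the zero modes.

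By (6), the kernel consists of the forms in the $\Lambda^0V$ summand that are killed by $\partial_1$ and $\partial_2$. These are central. They form the de Rham complex of forms that are smooth along $M$ and antiholomorphic along $X$, which resolves $\mathbb C$ by the Poincaré lemma. ∎

## 4. Comparison with the wording of [RY1]

**The source.** In [RY1] the source has $M=\mathbb R^5$ and the target has $M=\mathbb R^4$. The extra direction is the fibre of $T^*S^1$, which their T-duality map contracts. This precomposes $\Phi$ with the restriction $\Omega^\bullet(\mathbb R^5)\to\Omega^\bullet(\mathbb R^4)$. Restriction is a map of commutative DG algebras and does not involve $V$, so it preserves the conclusion of (b).

**The target.** The target in [RY1] is obtained from the complex
$$\mathrm{PV}^0\oplus\big(\mathrm{PV}^1\xrightarrow{\,t\Delta\,}t\,\mathrm{PV}^0\big)\oplus s\,\mathrm{PV}^3$$
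on $X\times\mathbb C^\times$. One takes cohomology first for $\bar\partial_{\mathbb C^\times}+t\Delta_{\mathbb C^\times}$ and then for $t\Delta_X$. The Dolbeault cohomology of $\mathbb C^\times$ is taken there to be $\mathbb C[z^{\pm1}]$, and the bracket and action are those of $\mathcal B(X\times\mathbb C^\times)$.

The result is the subalgebra of $\mathcal B(X\times\mathbb C^\times)$ of fields that are Laurent polynomials in $z$ and contain no $d\bar z$. Only the middle summand needs checking, and we may again work in form degree zero. For $v_n$ tangent to $X$,
$$\Delta\sum_n z^n(v_n+h_n\theta)=\sum_n z^n(\Delta_Xv_n+n\,h_n).$$
For $n\ne0$, the first differential cancels $h_n$ against the $n$-th mode of $t\,\mathrm{PV}^0$. The second differential is then $v_0\mapsto t\Delta_Xv_0$, which is surjective as a map of sheaves by the Dolbeault lemma. What remains is $h_0$ and all the $v_n$, subject to $\Delta_Xv_0=0$. These are exactly the data of a divergence-free field, whose other components are $h_n=-\Delta_Xv_n/n$.

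This identification commutes with $D$ and is the identity on zero modes, where $\Phi$ takes its values. Restricting (b) to $\mathrm{SL}_2(\mathbb Z)$ therefore gives [RY1, Theorem 4.9].

**Signs.** In [RY1], the symbol $s$ and the Koszul signs in the linear maps are left implicit. For example, the field written there as $\alpha\wedge\Omega^{-1}$ is to be read as $\alpha\cdot s\Theta=(-1)^{|\alpha|}s(\alpha\Theta)$.

The proof of Theorem 4.9 there also displays the top component of the map as $\varepsilon\varepsilon_M\mapsto z\partial_z$. Composing the two maps with $\varepsilon$ kept on the right gives $\varepsilon_M\varepsilon\mapsto z\partial_z$, as in (6). This sign does not affect equivariance, but the bracket forces it: on $X=\mathbb C^2$ we have $[x_1e_1,x_2e_2]=e_1e_2$, while the images have bracket $\nabla x_1\times\nabla x_2=\theta$.
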